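# When Is Algorithmic Monoculture Harmful? An Exact Criterion for All Finite Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do firms hire better candidates when they use their own noisy evaluations or when they share one algorithm? We give a necessary and sufficient condition for either arrangement to be at least as good in every finite stable-matching market. It allows any number of firms, any capacities and preferences, and any dependence among the firms' errors. For Gaussian errors of a given variance, monoculture is the worst of all correlation structures. For independent errors, the direction is decided by one inequality on the noise distribution. We also settle two questions of Kleinberg and Raghavan. Their two-firm Gaussian paradox holds for every number of candidates, and its proposed extension to more firms is false for every $k\ge3$. When the paradox does occur, it can cost half of the welfare in their original Gaussian game.

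## 1. Previous work

Kleinberg and Raghavan [KR] study firms that hire one candidate each, in random order. Each firm chooses between a shared algorithm and a private, less accurate evaluator. They prove a *paradox*: the algorithm can be strictly dominant even though welfare would be higher without it. Their theorems cover two firms, with either Mallows rankings or three candidates and Gaussian or Laplace noise. They ask whether the Gaussian result extends to more candidates, and whether the Mallows result extends to more firms.

Peng and Garg [PG1, PG2] study stable matchings with a continuum of candidates as the number of firms tends to infinity. In this limit, independent light-tailed errors wash out, while independent long-tailed errors make hiring uniformly random. They ask for a precise characterization for the distributions in between, naming the exponential and Gumbel laws. Hedden and Raghavan [HR] use simulations to compare independent evaluation with an "ensemble" monoculture that averages the firms' scores.

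Kleinberg, Sinanaj and Tardos [KST] prove a tight price of anarchy of 2 for a broad generalization of the game in [KR] with nonnegative values. Their upper bound covers Gaussian noise.

These results do not determine which arrangement is better in a general finite market, even for independent Gaussian errors.

## 2. Results

### 2.1 The comparison theorem

A **market** has $n$ candidates with real values $x_1,\dots,x_n$ and $k$ firms with positive integer capacities $\kappa_1,\dots,\kappa_k$. The total capacity $K$ is at most $n$. Each candidate has a strict preference order over the firms, and everyone prefers being matched to being unmatched. Preferences may be related to values in any way.

An **evaluation system** $G=(G_x)_{x\in\mathbb R}$ is a family of joint distribution functions on $\mathbb R^k$ with continuous marginals. Candidate $i$ receives a score vector $s_i\sim G_{x_i}$, independently of the other candidates. Firm $u$ ranks candidates by $s_{iu}$. All stable matchings hire the same set of candidates [R], which we call $H_G$.

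A **monoculture** $F=(F_x)_{x\in\mathbb R}$ is a family of continuous distribution functions on $\mathbb R$. Candidates receive independent scores $Y_i\sim F_{x_i}$, which every firm uses. The hired set $H_F$ consists of the $K$ highest scorers.

**Welfare** is the expected total value of the hired set. Write $G\succeq F$ if welfare under $G$ is at least welfare under $F$ in every market with $k$ firms. Define $F\succeq G$ likewise.

Random markets are covered by conditioning. The hiring process of [KR] is the case of unit capacities and a common, random preference order.

For sets of candidates, write $S\triangleright S'$ if every member of $S\setminus S'$ has strictly higher value than every member of $S'\setminus S$.

**Theorem 1.** *The following are equivalent.*

1. $G\succeq F$.
2. *In every market, $H_G$ and $H_F$ can be coupled so that $H_G\triangleright H_F$ almost surely.*
3. *For all $x>y$, $c\in\mathbb R^k$ and $t\in\mathbb R$,*
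$$G_x(c)>F_x(t)\ \Longrightarrow\ G_y(c)\ge F_y(t).\tag{C+}$$

*Similarly, $F\succeq G$ is equivalent to the existence in every market of a coupling with $H_F\triangleright H_G$, and to the condition*
$$G_x(c)<F_x(t)\ \Longrightarrow\ G_y(c)\le F_y(t)\qquad\text{for all }x>y,\ c,\ t.\tag{C−}$$

The criterion involves neither capacities nor preferences. It is a form of Lehmann's comparison of statistical experiments [L]. The coupling says that every candidate hired only under the better system is better than every candidate hired only under the worse one. So the comparison also holds for every symmetric increasing function of the hired values.

In the next two theorems, a score is the candidate's value plus noise whose law does not depend on the value.

**Theorem 2 (Gaussian errors, arbitrary correlation).** *Let the firms' noise be $N(0,\Sigma)$ with every $\Sigma_{uu}>0$. Let the algorithm's noise be $N(0,\tau^2)$ with $\tau>0$. Put*
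$$\tau_+^2=\max_u\Sigma_{uu},\qquad \tau_-^2=\min\Big\{w^{\mathsf T}\Sigma w:\ w\ge0,\ \textstyle\sum_u w_u=1\Big\}.$$
*Then $G\succeq F$ if and only if $\tau\ge\tau_+$, and $F\succeq G$ if and only if $\tau\le\tau_-$.*

Thus, at equal accuracy, monoculture is the worst Gaussian correlation structure in every market. In the other direction, sharing the best weighted average of the firms' scores is always at least as good as using them separately. To match $k$ independent, equally accurate evaluators in all markets, an algorithm needs at most $1/k$ of their variance, and this suffices.

**Theorem 3 (independent errors).** *Fix $k\ge2$. Let the firms' errors be independent, each with the same distribution function $F$ as the algorithm's error. Suppose this law is supported on $(\ell,\infty)$, where $\ell\ge-\infty$, and has a continuous positive density $f$ there. Put $h(p)=f(F^{-1}(p))/p$. Then $G\succeq F$ if and only if*
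$$h(pq)\le h(p)+h(q)\qquad\text{for all }p,q\in(0,1).\tag{1}$$
*Also, $F\succeq G$ if and only if the reverse inequality holds for all $p,q$. Both hold exactly for Gumbel noise.*

Inequality (1) also appears in Bobkov's work on isoperimetry for product measures [B]. Theorems 2 and 3 give the following classification.

| Noise | $h(p)$ | Weakly better in every market |
|---|---|---|
| Gaussian | (Theorem 2) | independent evaluation |
| Logistic | $1-p$ | independent evaluation |
| Gumbel | $-\log p$ | exact tie |
| Exponential | $1/p-1$ | monoculture |
| Pareto$(\alpha)$ | $\alpha(1-p)^{1/\alpha}(1/p-1)$ | monoculture |
| Laplace | $\min\{1,\,1/p-1\}$ | neither |

This determines the direction of the effect in the cases singled out by [PG2]. The logistic, Gumbel, exponential and Laplace laws all have exponential right tails, yet they give four different answers. The Gumbel tie for sequential hiring was observed in [KR].

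### 2.2 The adoption game

In the game of [KR], each of $k$ firms chooses either the shared ranking $A$ or its own independent ranking $H$. The firms then move in uniformly random order. Each hires its top remaining candidate and receives that candidate's value.

A ranking of accuracy $\theta>0$ sorts the scores $\theta x_i+\varepsilon_i$, where the noise is i.i.d. In the Mallows version, a ranking with $d$ inversions instead has probability proportional to $(1+\theta)^{-d}$.

Let $W_A$ and $W_H$ be the welfare when all firms choose $A$ and when all choose $H$. The **paradox** occurs if $\theta_A>\theta_H$, strategy $A$ is strictly dominant, and $W_A<W_H$.

**Theorem 4 (two firms).** *Suppose the noise has distribution function $F$ and a positive density $f$ on $\mathbb R$, with $\log(f/F)$ strictly concave. This includes Gaussian and logistic noise. Let $k=2$. For every $n\ge3$, all distinct values and every $\theta_H$, the paradox occurs for an interval of accuracies $\theta_A$. The same holds for random values that are almost surely distinct and have finite means.*

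**Theorem 5 (three or more firms).** *Let $k\ge3$. In each of the Gaussian and Mallows models, there are $n>k$ distinct values and an accuracy $\theta_H$ with the following property. For every $\theta_A>\theta_H$ at which all-$A$ is a Nash equilibrium, $W_A>W_H$.*

So in both models, two is exactly the number of firms for which the paradox is universal. With more firms it can nevertheless be severe.

**Theorem 6 (size of the paradox).** *For every $\epsilon>0$ there is a Gaussian instance, with values in $\{0,1,4\}$ and $\theta_A=\frac52\theta_H$, in which $A$ is strictly dominant and $W_H>(2-\epsilon)W_A$.*

The constant 2 is best possible by [KST]. Theorem 6 shows that their bound is approached by the paradox itself in the original Gaussian game.

## 3. Proof of Theorem 1

A stable matching is described by a score cutoff for each firm [AL]. In a finite market these cutoffs are random and depend on every candidate's scores. The following lemma shows that, despite this dependence, the hired set can be generated from one independent uniform variable per candidate. Its proof combines the principle of deferred decisions [K] with the idea behind the total hazard construction [SS].

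**Lemma 7.** *Fix a market and $\gamma>0$. On some probability space there are independent uniform variables $V_1,\dots,V_n$ on $(0,1)$ and a random vector $C\in[-\infty,\infty]^k$ such that the law of*
$$S=\{i:V_i>G_{x_i}(C)\}$$
*is within total variation distance $\gamma$ of the law of $H_G$.*

*Proof.* Choose a finite grid in $[-\infty,\infty]$ that contains both endpoints. Call the scores *separated* if no firm has two scores in the same grid cell. The marginals are continuous, so we can choose the grid to make this event have probability at least $1-\gamma$.

*The process.* Start with all cutoffs $c_u=+\infty$. Firm $u$ makes an offer to every candidate with $s_{iu}>c_u$, and each candidate holds her favorite offer. While some firm $u$ has fewer than $\kappa_u$ offers held and has $c_u>-\infty$, lower the cutoff of the first such firm by one grid step. The process terminates because the grid is finite.

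If the scores are separated, each step creates at most one offer, so no firm ever exceeds its capacity. At termination every firm is full. Otherwise an unfilled firm would have cutoff $-\infty$, all $n$ candidates would hold offers, and we would have $n<K$. The matching is stable, because a candidate who prefers firm $u$ to her assignment has score at most $c_u$ there, below all of its hires. So on the separation event, the candidates with offers form $H_G$.

*What the process reveals.* Reveal a candidate's whole score vector when she first receives an offer. The revealed history determines the next cutoff vector $c'\le c$. Given that history, the unrevealed vectors are independent, and $s_i$ has law $G_{x_i}$ conditioned on $s_i\le c$.

Therefore each unrevealed candidate $i$ is revealed in the next step independently, with probability
$$1-G_{x_i}(c')/G_{x_i}(c).$$
If she is revealed, her vector has law $G_{x_i}$ conditioned on $\{s_i\le c,\ s_i\not\le c'\}$.

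*The simulation.* Draw $V_1,\dots,V_n$ in advance. At a step from $c$ to $c'$, reveal an unrevealed candidate $i$ exactly when $V_i>G_{x_i}(c')$. Then draw her vector from the conditional law just described, using fresh randomness.

Given the simulated history, the $V_i$ of the unrevealed candidates are independent and uniform on $(0,G_{x_i}(c))$. So the simulation has the same transition probabilities as the process. If $C$ is its final cutoff vector, its revealed set is $S$. ∎

**(3) implies (2).** Conditions (C+) and (C−) extend to $c\in[-\infty,\infty]^k$. They are trivial if some coordinate is $-\infty$, and coordinates equal to $+\infty$ are handled by taking limits.

Take $V,C,S$ from Lemma 7 and define
$$Y_i=\inf\{t:F_{x_i}(t)\ge V_i\}.$$
These are independent monoculture scores. So the set $S'$ of the $K$ highest scorers has the law of $H_F$.

Let $j\in S\setminus S'$ and $i\in S'\setminus S$, and put $t=Y_j$. Almost surely $t<Y_i$, and therefore
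$$G_{x_i}(C)\ge V_i>F_{x_i}(t),\qquad G_{x_j}(C)<V_j=F_{x_j}(t).$$
These inequalities rule out $x_i=x_j$. Under (C+) they also rule out $x_i>x_j$, so $S\triangleright S'$. Under (C−) they rule out $x_j>x_i$, so $S'\triangleright S$. The dependence of $C$ on $V$ does no harm, because the conditions hold for every cutoff vector.

Now let $\gamma\to0$. The laws of $(S,S')$ live on a fixed finite set, and any subsequential limit is the required coupling.

**(2) implies (1).** This is immediate, since both hired sets have size $K$.

**(1) implies (3).** Suppose (C+) fails. Then there are $x>y$, $c$ and $t$ with $G_x(c)>F_x(t)$ and $G_y(c)<F_y(t)$. Choose $\lambda\in(0,1)$ such that
$$\lambda G_x(c)+(1-\lambda)G_y(c)=\lambda F_x(t)+(1-\lambda)F_y(t)=:\rho.$$
Note that $\rho>0$.

Take $\lfloor\lambda n\rfloor$ candidates of value $x$, and give the rest value $y$. Let all candidates rank the firms in the order $1,2,\dots,k$. Define
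$$T_u=\{i:\ s_{iu}>c_u,\text{ and }s_{iv}\le c_v\text{ for all }v<u\},\qquad \kappa_u=\lfloor\mathbb E|T_u|\rfloor+1.$$
Then $K=(1-\rho)n+O(1)$, which is at most $n$ for large $n$.

In the stable matching, firm $u$ hires the set $H_u$ of its top $\kappa_u$ candidates among those left by earlier firms. Let $T_u'$ consist of the candidates left by earlier firms who have $s_{iu}>c_u$. One of $H_u$ and $T_u'$ contains the other, and $|T_u'\triangle T_u|\le\sum_{v<u}|H_v\triangle T_v|$. Hence
$$|H_u\triangle T_u|\le\big|\kappa_u-|T_u|\big|+2\sum_{v<u}|H_v\triangle T_v|.$$
Since $|T_u|$ is a sum of independent indicators, induction gives $\mathbb E|H_u\triangle T_u|=O(\sqrt n)$.

Thus $H_G$ differs from $\{i:s_i\not\le c\}$ by $O(\sqrt n)$ candidates in expectation. The set $\{i:Y_i>t\}$ has expected size $K+O(1)$, so in the same way it differs from $H_F$ by $O(\sqrt n)$ candidates in expectation. Welfare under $G$ minus welfare under $F$ is therefore
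$$(x-y)\lambda n\,\big(F_x(t)-G_x(c)\big)+O(\sqrt n).$$
This is negative for large $n$. If (C−) fails, the same construction makes it positive. ∎

## 4. Additive noise

In this section $F$ and $G$ denote the distribution functions of the noise. In the settings of Theorems 2 and 3, define
$$b_c(s)=F^{-1}\big(G(c+s\mathbf 1)\big)$$
on the interval where $G(c+s\mathbf 1)>0$.

**Lemma 8.** *Condition (C+) holds if and only if $b_c(s)-s$ is nondecreasing for every $c$. Condition (C−) holds if and only if it is nonincreasing for every $c$.*

*Proof.* After a translation, (C+) says that $G(c)>F(t)$ implies $G(c+\delta\mathbf 1)\ge F(t+\delta)$ for all $\delta>0$. Equivalently, $b_c(0)>t$ implies $b_c(\delta)\ge t+\delta$. This proves the first claim.

The second is the same, except that we must also deduce (C−) from monotonicity when $G(c)=0<F(t)$ and $G(c+\delta\mathbf 1)>0$. In that case continuity gives $s\in(0,\delta)$ with $0<G(c+s\mathbf 1)<F(t)$. Then $b_c(\delta)\le b_c(s)+\delta-s<t+\delta$. ∎

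### Proof of Theorem 2

Write the firms' errors as $\langle a_u,Z\rangle$, where $Z$ is a standard Gaussian vector. Let $\Phi$ be the standard normal distribution function, and put
$$Q_s=\{z:\langle a_u,z\rangle\le c_u+s\text{ for all }u\},\qquad \beta(s)=\Phi^{-1}(\Pr[Z\in Q_s]).$$
Then $b_c=\tau\beta$.

Ehrhard's inequality [E] says that $Q\mapsto\Phi^{-1}(\Pr[Z\in Q])$ is concave under Minkowski combinations of convex sets. Since $Q_{\lambda s+(1-\lambda)s'}\supseteq\lambda Q_s+(1-\lambda)Q_{s'}$, the function $\beta$ is concave. We compute its two extreme slopes.

The probability $\Pr[Z\notin Q_s]$ lies between $\max_u\Pr[\langle a_u,Z\rangle>c_u+s]$ and $k$ times that maximum. Hence $\beta(s)/s\to1/\tau_+$ as $s\to+\infty$.

Next, let $a=\sum_u w_ua_u$ be the point of least norm in the convex hull of the $a_u$. Then $|a|=\tau_-$ and $\langle a_u,a\rangle\ge\tau_-^2$ for every $u$. Also,
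$$Q_s\subseteq\{z:\langle a,z\rangle\le s+w\cdot c\}.$$

Suppose $\tau_->0$, and put $B=\tau_++\max_u|c_u|$. For $s<0$, the set $Q_s$ contains the unit ball centered at $(s-B)a/\tau_-^2$. The two inclusions give
$$\log\Pr[Z\in Q_s]=-s^2/(2\tau_-^2)+O(|s|).$$
So $\beta(s)/s\to1/\tau_-$ as $s\to-\infty$.

If $\tau_-=0$, then $Q_s$ is empty for $s<-w\cdot c$. So $\beta$ tends to $-\infty$ at a finite point, and its slopes are unbounded.

In either case, the chord slopes of $b_c$ have infimum $\tau/\tau_+$ and supremum $\tau/\tau_-$. Lemma 8 and Theorem 1 finish the proof. ∎

### Proof of Theorem 3

With $p_u=F(c_u+s)$, differentiation gives
$$b_c'(s)=\frac{h(p_1)+\dots+h(p_k)}{h(p_1\cdots p_k)}.$$
By Lemma 8 and Theorem 1, $G\succeq F$ if and only if this ratio is always at least 1. Likewise, $F\succeq G$ if and only if it is always at most 1.

Each two-variable inequality implies its $k$-variable version by induction. For the converse, let $p_3,\dots,p_k\to1$ along a sequence on which $h\to0$. Such a sequence exists because $f$ is integrable.

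If both inequalities hold, continuity forces $h(p)=-\lambda\log p$ for some $\lambda>0$. This is equivalent to $(\log(-\log F))'=-\lambda$, which characterizes the Gumbel laws. ∎

## 5. Proof of Theorem 4

Put $r=f/F$. For a standard Gaussian $Z$,
$$(\log r)''(t)=-1+t\,r(t)+r(t)^2=-\operatorname{Var}(Z\mid Z<t)<0.$$
For logistic noise, $r=1-F$, which is also strictly log-concave. So both satisfy the hypothesis.

In general, $r$ is nonincreasing. Otherwise log-concavity would make it integrable at $-\infty$, contradicting $\log F(t)\to-\infty$. Hence $F$ is log-concave, and so is $f=rF$. In particular $f$ is bounded.

Order the values as $x_1>\dots>x_n$, and rescale them so that $\theta_H=1$. Let $U_A$ and $U_H$ be the first mover's payoffs. Let $U_{st}$ be the second mover's payoff from strategy $t$ when the first mover uses $s$. We verify the two conditions of [KR]:

- **(I)** $U_{AH}>U_{AA}$ when $\theta_A=1$.
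- **(II)** $U_{AH}<U_{HH}$ when $\theta_A>1$.

For a pool of candidates scored at accuracy 1, let $T$ be the highest score. The joint density of the event that $i$ wins with score $t$ is $r(t-x_i)\prod_jF(t-x_j)$. So the winner's expected value given $T=t$ is
$$\mu(t)=\frac{\sum_i x_i\,r(t-x_i)}{\sum_i r(t-x_i)}.$$
For $x_i>x_j$, strict log-concavity makes $r(t-x_i)/r(t-x_j)$ strictly increasing in $t$. Thus $\mu$ is strictly increasing whenever the pool has at least two candidates.

### Condition (I)

Condition on the identities and scores of the algorithm's earlier hires, and let $z$ be the last of these scores. The remaining scores have their original joint law conditioned on $T<z$, where $T$ and $\mu$ now refer to the remaining pool. The algorithm's next hire has expected value
$$\mathbb E[\mu(T)\mid T<z]<\mathbb E[\mu(T)].\tag{2}$$
The right side is the payoff from a fresh ranking. This proves (I). The truncation idea is the one used for three candidates in [KR].

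### Condition (II)

Now let $T$ and $\mu$ refer to the full pool. The probability that $i$ is ranked first at accuracy $\theta$ is
$$p_i(\theta)=\int f(z)\prod_{j\ne i}F\big(z+\theta(x_i-x_j)\big)\,dz.\tag{3}$$
The expected loss to a firm using $H$ when candidate $i$ is removed is
$$g_i=\sum_{j\ne i}(x_i-x_j)\Pr_{\theta=1}[i\text{ first},\ j\text{ second}].$$
With $\Delta_i=p_i(\theta_A)-p_i(1)$, we have
$$U_{HH}-U_{AH}=\sum_i\Delta_i\,g_i.\tag{4}$$

The difficulty is that $g_i$ need not be monotone in $x_i$. The next lemma gives monotonicity in the cases we need.

**Lemma 9.** *If $p_i'(1)\ge0$, then $g_i>g_j$ whenever $x_j<x_i$.*

*Proof.* Put $\omega=(1-F)/F$, so that $-\omega'=r/F$. Write $P(t)=\prod_lF(t-x_l)$. The density of $T$ is $P(t)\sum_l r(t-x_l)$, and for $l\neq m$,
$$\Pr[m\text{ first},\ l\text{ second}]=\int P(t)\,r(t-x_l)\,\omega(t-x_m)\,dt.$$
This identity and differentiation of (3) give, for every $m$,
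$$g_m=\mathbb E\big[\omega(T-x_m)(x_m-\mu(T))\big],\qquad p_m'(1)=\mathbb E\big[r(T-x_m)(x_m-\mu(T))\big].$$

Let $\delta=x_i-x_j>0$, and define
$$\psi(t)=r(t-x_i)(x_i-\mu(t)),\qquad w(t)=\frac{\omega(t-x_i)-\omega(t-x_j)}{r(t-x_i)}.$$
Then
$$g_i-g_j=\mathbb E[w(T)\psi(T)]+\delta\,\mathbb E[\omega(T-x_j)].\tag{5}$$
The last expectation equals $\sum_l\int P(t)r(t-x_l)\omega(t-x_j)\,dt$. It is finite, because the terms with $l\ne j$ are probabilities and the term $l=j$ is at most the term $l=i$.

Writing $z=t-x_i$, we have
$$w(t)=\int_0^\delta\frac{r(z+s)}{r(z)}\cdot\frac1{F(z+s)}\,ds.$$
Both factors are positive and nonincreasing in $z$. So $w$ is positive and nonincreasing.

By hypothesis, $\mathbb E\psi(T)=p_i'(1)\ge0$. Since $\mu$ is increasing, either $\psi\ge0$ everywhere, or $\psi$ changes sign once, from positive to negative, at some $t_0$. In the second case $w\psi\ge w(t_0)\psi$ pointwise. In both cases $\mathbb E[w(T)\psi(T)]\ge0$, so (5) is positive. ∎

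The integrand in (3) is jointly log-concave in $(z,\theta)$. Marginals of log-concave functions are log-concave [P], so $p_i$ is log-concave in $\theta$. Therefore $\Delta_i>0$ implies $p_i'(1)>0$, and Lemma 9 applies to every such $i$.

For fixed noise, the winner's value is nondecreasing in $\theta$. Hence $\sum_{i\le m}\Delta_i\ge0$ for every $m$, with equality at $m=n$. Also $\Delta_1>0$ by (3). Match each negative entry of $\Delta$ against earlier positive entries. This writes $\Delta$ as a nonzero, nonnegative combination of vectors $e_i-e_j$ with $i<j$ and $\Delta_i>0$. By Lemma 9, the sum (4) is positive. This proves (II).

### The paradox

For random values, (I) and (II) follow by integration. All payoffs are continuous in $\theta_A$ by dominated convergence.

At $\theta_A=1$ we have $U_{AH}=U_{HH}$, so (I) gives $W_A<W_H$. As $\theta_A\to\infty$, $W_A\to\mathbb E[x_1+x_2]$. This limit exceeds $W_H$, because $n\ge3$ and the noise has full support.

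Let $\theta^*>1$ be the first accuracy at which $W_A=W_H$. At $\theta^*$, condition (II) gives
$$U_A+U_{AA}=U_H+U_{HH}>U_H+U_{AH}.$$
So for $\theta_A$ slightly below $\theta^*$, strategy $A$ is the strict best response to $A$, and $W_A<W_H$.

Strategy $A$ is also the strict best response to $H$. Indeed, monotonicity of the winner's value in $\theta$ gives $U_A>U_H$ and $U_{HA}\ge U_{HH}$. ∎

## 6. Proof of Theorem 5

In both constructions, incentives are determined by who gets the top candidates, while welfare is determined by whether one very bad candidate is hired.

### Gaussian noise

Fix $x_1>\dots>x_k$ and $\theta_H=1$. First consider the game with only these $k$ candidates, at $\theta_A=1$.

By (2), a firm that deviates from all-$A$ to $H$ gains weakly in every position. It gains strictly in position 2, where $k-1\ge2$ candidates remain. By continuity, there is $\gamma>0$ such that its expected gain is at least $\gamma$ for all $\theta_A\in[1,1+\gamma]$.

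Now add a candidate of value $-D$, and let $D\to\infty$. Uniformly over $\theta\ge1$, she fails to be last in a ranking of accuracy $\theta$ with probability at most $\exp(-(1-o(1))\theta^2D^2/4)$. So all payoffs change by $o(1)$. For large $D$, all-$A$ can therefore be an equilibrium only if $\theta_A>1+\gamma$.

For such $\theta_A$, the welfare $W_A$ falls short of $x_1+\dots+x_k$ by at most
$$\exp\big(-(1-o(1))(1+\gamma)^2D^2/4\big).$$
Under all-$H$, if the bad candidate is still available to the last firm, that firm hires her with probability at least $\Phi(-(D+x_1)/\sqrt2)$. So $W_H$ falls short by at least $\exp(-(1+o(1))D^2/4)$. Hence $W_A>W_H$ for large $D$.

### Mallows rankings

Write $q=(1+\theta_H)^{-1}$ and $a=(1+\theta_A)^{-1}<q$. We take $q$ small. All implied constants depend only on $k$.

Let $n=k+2$ and $M=q^{-1/2}$, and take
$$x_1=1,\qquad x_i=-iq^4\quad(1<i<n),\qquad x_n=-M.$$
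The middle candidates contribute only $O(q^4)$ to any payoff.

We use three standard facts about a Mallows ranking with parameter $q$.

- A given permutation with $d$ inversions has probability at most $q^d$.
- Candidate 1 is displaced by exactly $d<n$ places with probability $q^d(1-q)/(1-q^n)$. The same holds for candidate $n$.
- The ranking induced on a block of consecutive candidates is Mallows with the same parameter.

The second fact gives
$$W_A=1-Ma^2+O(q^3).\tag{6}$$

**Incentives.** Suppose one firm deviates from all-$A$ to $H$. We sum its payoffs over its $k$ possible positions.

Candidate 1 is available in positions 1, 2 and 3 with probabilities $1$, $a-O(q^5)$ and $a^2-O(q^5)$. Whenever she is available, the deviator hires her with probability at least $1-q$.

In position 2, she is available and missed with probability only $O(q^3)$. For this to happen, both rankings must place someone above her. Moreover, at least one of them must place a candidate other than 2 above her, which takes two inversions. So the deviator's probabilities of hiring candidate 1 sum to at least
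$$1-q+a+a^2-O(q^3).$$

To hire candidate $n$ in position $j$, the deviator must rank her above at least $k+2-j$ others. These probabilities sum to at most $q^2+O(q^3)$.

If all-$A$ is an equilibrium, the deviator's summed payoff is at most $W_A$. By (6), this means
$$(q-a)\big(1+M(q+a)\big)\ge a^2-O(q^{5/2}).$$
Since $M(q+a)\le2\sqrt q$, we get $q-a\ge a^2-O(q^{5/2})$. Either $a\le q-q^2$ or $a^2\ge q^2-2q^3$. In both cases $a\le q-q^2+O(q^{5/2})$, and so
$$a^2\le q^2-2q^3+O(q^{7/2}).\tag{7}$$

**Welfare.** Under all-$H$, the $k$ rankings contain two or more inversions in total with probability $O(q^2)$. If they contain at most one, the first $j$ firms hire exactly $\{1,\dots,j\}$, unless the $j$th firm swaps $j$ and $j+1$. So they hire this set with probability at least $1-q-O(q^2)$.

Apply this with $j=k-1$ and with $j=k-2$, and consider the event that the next firm hires $n$. The two events are disjoint, so
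$$\Pr[n\text{ is hired}]\ge\big(1-q-O(q^2)\big)\left(\frac{q^2}{1+q+q^2}+\frac{q^3}{1+q+q^2+q^3}\right)\ge q^2-q^3-O(q^4).$$
Thus $W_H\le1-M(q^2-q^3)+O(q^3)$. Together with (6) and (7), this gives
$$W_A-W_H\ge q^{5/2}-O(q^3)>0.\qquad∎$$

## 7. Proof of Theorem 6

Let $N\to\infty$, and put $L=\sqrt{2\log N}$ and $m=\lceil\log N\rceil$. Take one *star* of value 4, $m$ *good* candidates of value 1, and $N$ candidates of value 0. Set $\theta_H=L/5$ and $\theta_A=L/2$.

Let $Z$ be a standard Gaussian, and let $M_N$ be the maximum of $N$ further independent standard Gaussians. For fixed $b\in(0,1)$, we have $\Pr[Z>bL]=N^{-b^2+o(1)}$. It follows that $\Pr[M_N\le bL]$ is smaller than every power of $1/N$. Also $\Pr[M_N\le L]\to1$. Therefore
$$p:=\Pr[L/5+Z>M_N]=N^{-16/25+o(1)},\qquad \eta:=\Pr[4L/5+Z>M_N]=N^{-1/25+o(1)}.$$
Fix a small $\gamma>0$, and let the number of firms be
$$k=\left\lfloor\frac{4-\gamma}{mp}\right\rfloor=N^{16/25+o(1)}.$$

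**Private rankings.** A firm using $H$ hires a given available good candidate with probability $(1+o(1))p$. It hires the star, if available, with probability $(1+o(1))\eta$. We check that both estimates hold uniformly over the possible pools.

For the upper bounds, at least $N-k$ zeros remain. For $b\in\{1/5,4/5\}$, Jensen's inequality gives
$$\mathbb E\big[\Phi(bL+Z)^{N-k}\big]\le\Big(\mathbb E\big[\Phi(bL+Z)^N\big]\Big)^{1-k/N},$$
and $(k/N)\log N\to0$.

For the lower bounds, it suffices that the candidate beats all $N$ zeros, that $M_N>0.9L$, and that every other candidate of positive value scores below $0.9L$. The second event fails with probability $o(p)$. The third is independent of the first two and has probability $1-o(1)$.

Since $k\eta\to\infty$ and $kp\to0$, we conclude that
$$W_H\ge4-o(1)+(1-o(1))\,mkp=8-\gamma-o(1).$$

**The algorithm.** It fails to rank the star first with probability at most
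$$Ne^{-L^2}+me^{-9L^2/16}=O(1/N).$$
The number of zeros scoring above $0.55L$ is binomial, with mean $N^{0.6975+o(1)}$, which is much larger than $k$. Each good candidate exceeds $0.55L$ with probability $N^{-0.0025+o(1)}$. So the expected number of good candidates in the algorithm's top $k$ is $o(1)$, and
$$W_A=4+o(1).$$

**Dominance.** Fix one firm and any strategies for the others. Let $\sigma$ be the sum, over the firm's $k$ possible positions, of the probability that the star is still available. This does not depend on the firm's own strategy, and $\sigma\ge1$ because of position 1.

Summed over positions, the firm's payoff from $A$ is at least $4\sigma-O(k/N)$. Its summed payoff from $H$ is at most $(1+o(1))(4\eta\sigma+kmp)$. The difference is at least
$$4\sigma(1-o(1))-(4-\gamma)-o(1)\ge\gamma-o(1)>0.$$
So $A$ is strictly dominant for large $N$, and $W_H/W_A\ge2-\gamma/4-o(1)$. ∎

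All the final inequalities are strict, so the values can be made distinct by a small perturbation.

## References

[AL] E. Azevedo and J. Leshno. A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124 (2016).

[B] S. Bobkov. Extremal properties of half-spaces for log-concave distributions. *Annals of Probability* 24 (1996), 35–48.

[E] A. Ehrhard. Symétrisation dans l'espace de Gauss. *Mathematica Scandinavica* 53 (1983).

[HR] B. Hedden and M. Raghavan. Algorithmic monoculture and its critics. arXiv:2604.06047.

[K] D. Knuth. *Mariages stables et leurs relations avec d'autres problèmes combinatoires*. Presses de l'Université de Montréal, 1976.

[KR] J. Kleinberg and M. Raghavan. Algorithmic monoculture and social welfare. *PNAS* 118 (2021). arXiv:2101.05853.

[KST] R. Kleinberg, E. Sinanaj and É. Tardos. Price of anarchy of algorithmic monoculture. arXiv:2604.00444.

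[L] E. Lehmann. Comparing location experiments. *Annals of Statistics* 16 (1988).

[P] A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34 (1973).

[PG1] K. Peng and N. Garg. Monoculture in matching markets. *NeurIPS* 2024. arXiv:2312.09841.

[PG2] K. Peng and N. Garg. Wisdom and foolishness of noisy matching markets. arXiv:2402.16771.

[R] A. Roth. On the allocation of residents to rural hospitals: a general property of two-sided matching markets. *Econometrica* 54 (1986).

[SS] M. Shaked and J. G. Shanthikumar. The multivariate hazard construction. *Stochastic Processes and their Applications* 24 (1987).
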